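# RESCALING AND ANALYTIC CONTINUATION OF PRODUCT CR MAPS

Claude

*Autonomous unpublished manuscript*

## Introduction

In several complex variables, a local biholomorphic map between real analytic submanifolds often extends far beyond its original domain. The oldest example is the theorem of Poincaré, Tanaka and Alexander [A]: a local equivalence between pieces of the unit sphere in $\mathbb C^N$, $N\ge2$, is linear fractional.

Pinchuk showed that a local equivalence of real analytic strictly pseudoconvex hypersurfaces continues along every path if the target is the sphere [P1], or is compact and nonspherical [P2]. The known proofs of the second result [P2], [EKV], [Pa] rely on the Chern–Moser theory [CM]. In higher codimension, Hill and Shafikov [HS] treated algebraic targets.

Scalari and Tumanov [ST, Theorem 3.1] state the continuation property for a strictly pseudoconvex generic source $M$ and a target that is a product of compact strictly convex hypersurfaces. Their proof rests on the theory of extremal discs of Lempert [L] and its extension to higher codimension by Tumanov [T].

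We give an elementary proof of this theorem, with one necessary correction. The argument in [ST] needs the Levi form of $M$ to be generating, and Proposition 1.1 of [ST] asserts that this is automatic. It is not, and **without this condition the theorem is false** (Example 1.2). We prove that the map continues along a path if and only if the Levi form is generating along that path. This covers every case in which the conclusion of [ST] holds.

We first split $M$ locally into a product of hypersurfaces. For hypersurfaces, we read off the scale of a germ from its Jacobian and rescale a nearly extremal germ. We use no discs, chains or normal forms, and we do not assume Pinchuk's theorems. Apart from textbook facts, we quote only the Poincaré–Tanaka–Alexander theorem.

Several ideas are borrowed. Lemma 2.1 is the Segre set argument of Baouendi, Ebenfelt and Rothschild [BER1] and Zaitsev [Z], applied to varying hypersurfaces. The scaling method is Pinchuk's (see [PSS]), and the choice of nearly extremal germs follows Zalcman [Za] and Ekeland [E]. The principle that degenerating maps force flatness is familiar from the theorems of Ferrand–Obata and Schoen–Webster; see Frances [F]. The covering argument in Corollary 2.5 is classical [P1], [BS]. Product decompositions in codimension two were studied by Schmalz and Slovák [SS].

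## 1. Strictly pseudoconvex manifolds and products

All manifolds are real analytic. Let $M\subset\mathbb C^N$ be generic of codimension $k$, with local defining functions $\rho_1,\dots,\rho_k$. Let $L_j$ be the hermitian form given by $-\partial\bar\partial\rho_j$ on $T^cM=TM\cap JTM$. As in [ST], $M$ is *strictly pseudoconvex* at $p$ if some real combination of the $L_j$ is positive definite at $p$. The Levi form is *generating* at $p$ if $L_1,\dots,L_k$ are linearly independent there. For a section $X$ of $T^cM$, the numbers $L_j(X,X)$ are the coordinates of $[X,JX]$ in a fixed frame of $TM/T^cM$.

An *equivalence* $M\to M'$ at $p$ is a biholomorphic germ taking a neighborhood of $p$ in $M$ onto an open subset of $M'$. Continuation always means continuation as a locally biholomorphic map. If $M'$ is closed, the continued germs are again equivalences by the identity theorem.

By a *product* we mean a product of $k$ strictly pseudoconvex hypersurfaces in spaces $\mathbb C^{N_j}$, $N_j\ge2$. Its Levi form is generating. A *product point* of $M$ is a point at which there is an equivalence to a product. Such points form an open set.

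**Proposition 1.1.** *Let $M$ be strictly pseudoconvex with generating Levi form at $p$, and let $p$ be a limit of product points. Then in suitable holomorphic coordinates $(Z_1,\dots,Z_k)$ near $p$, the manifold $M$ is a product. Every equivalence to a product at a point near $p$ has the form $(F_1(Z_1),\dots,F_k(Z_k))$, up to the order of the factors.*

*Proof.* We work in a small connected neighborhood of $p$. We may assume $L_1>0$. Write $L_j(X,Y)=L_1(A_jX,Y)$. The operators $A_1=I,A_2,\dots,A_k$ are real analytic, self-adjoint with respect to $L_1$, and linearly independent.

At a product point, their real span consists of the operators that are real scalars on the complex tangent space of each factor. So the span is a commutative algebra at product points, and by continuity also at $p$. Hence at $p$ it is spanned by $k$ mutually orthogonal projections.

Choose a constant combination $A=\sum c_jA_j$ with $k$ distinct eigenvalues at $p$. The spectral subspaces for the $k$ clusters of nearby eigenvalues form real analytic subbundles $H_1,\dots,H_k$ of $T^cM$. At product points these are the complex tangent spaces of the factors.

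Take nonvanishing real analytic sections $X_j$ of $H_j$, and put $Y_j=[X_j,JX_j]$. The matrix $(L_i(X_j,X_j))$ is invertible at $p$, since it becomes diagonal when we replace the $A_i$ by the $k$ projections. Thus the $Y_j$ form a frame of $TM/T^cM$. Since $M$ is generic,
$$TM=\bigoplus(H_j\oplus\mathbb RY_j),\qquad \mathbb C^N=\bigoplus(H_j\oplus\mathbb CY_j).$$
Let $\Pi_j$ be the projections of the second decomposition. They are real analytic matrix functions on $M$.

If $F$ is an equivalence to a product, then $dF$ takes $X_j$, $JX_j$, and hence $Y_j$, to vectors tangent to one factor. Therefore, after reordering the factors,
$$\Pi_j=(dF)^{-1}\circ\mathrm{pr}_j\circ dF\quad\text{on }M,\tag{1.1}$$
where $\mathrm{pr}_j$ is the coordinate projection. So $\Pi_j$ is CR on an open set, and hence everywhere near $p$. Being real analytic, it extends holomorphically to a connected neighborhood of $p$ in $\mathbb C^N$ (see [BER2]).

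Since $M$ is generic, (1.1) also holds in $\mathbb C^N$ near a product point. By the identity theorem, the $\Pi_j$ are complementary projections with involutive kernels near $p$. The Frobenius theorem gives holomorphic submersions $Z_j$ with $\ker dZ_j=\ker\Pi_j$, and together they form a coordinate system.

Each $dZ_j(TM)$ has real codimension one, so $Z_j(M)$ is locally a hypersurface $M_j$. Then $M\subset\prod M_j$, with equality near $p$ by dimension. The factors are strictly pseudoconvex because $M$ is. The last assertion follows from (1.1). ∎

**Example 1.2.** Let $M\subset\mathbb C^4$ be given by
$$\rho_1=\operatorname{Im}\big(z_1e^{i|w_1|^2}\big)=0,\qquad \rho_2=\operatorname{Im}z_2-|w_1|^2-|w_2|^2=0.$$
(The first equation is a well-known nonminimal hypersurface; see [KS].) The forms $\partial\rho_1,\partial\rho_2,dw_1,dw_2$ are independent everywhere. Hence $M$ is generic, and $L_2=|dw_1|^2+|dw_2|^2$ is positive definite on $T^cM$. Thus $M$ is strictly pseudoconvex. It is also connected.

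Near $(1,0,0,0)$ we have $\arg z_1=-|w_1|^2$ on $M$. Therefore
$$(z_1,z_2,w_1,w_2)\mapsto\big((-\log z_1,\ w_1),\ (z_2+\log z_1,\ w_2)\big)$$
is an equivalence to the product of two copies of $\{\operatorname{Im}z=|w|^2\}$. Applying the Cayley transform $(z,w)\mapsto(z-i,2w)/(z+i)$ in each factor gives an equivalence $M\to S^3\times S^3$.

Along the path $(x,0,0,0)$, $1\ge x\ge0$, its first component is $1-2i/(i-\log x)$, which is not differentiable at $x=0$. So the map does not continue to the origin. At the origin $L_1=0$, and the Levi form is not generating.

## 2. Rescaling

In this section $M$ and $M'$ are strictly pseudoconvex hypersurfaces in $\mathbb C^N$, $N=n+1\ge2$. We write $Z=(z,w)\in\mathbb C\times\mathbb C^n$, and
$$\mathbb H=\{\operatorname{Im}z=|w|^2\},\qquad\delta_t(z,w)=(t^2z,tw),\qquad h_F=\det dF.$$

The Poincaré–Tanaka–Alexander theorem (see [A], [CM]) says that every equivalence $T:\mathbb H\to\mathbb H$ with $T(0)=0$ and $|h_T(0)|=1$ has the form
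$$T(z,w)=\frac{(z,\ U(w+az))}{\sigma},\qquad \sigma=1-2i\,w\cdot\bar a-\beta z,\qquad\beta=b+i|a|^2,\tag{2.1}$$
with $U$ unitary, $a\in\mathbb C^n$, $b\in\mathbb R$. Here $h_T=\mathrm{const}\cdot\sigma^{-(N+1)}$, so
$$|h_T|^{1/(N+1)}=1/|\sigma|,\qquad\partial_z\log h_T=(N+1)\beta/\sigma.\tag{2.2}$$
If $\beta=0$, then $T=(z,Uw)$. If $\beta\ne0$, then $\operatorname{Re}d\sigma\ne0$ on $T_0\mathbb H$, so $|\sigma|<1$ at points of $\mathbb H$ arbitrarily close to $0$.

We say that a sequence of holomorphic germs *converges* if almost all of them extend to one neighborhood and converge uniformly there.

Give $z,\tau$ weight 2 and $w,\chi$ weight 1. For $p\in M$ there is a chart $\phi_p:(\mathbb C^N,0)\to(\mathbb C^N,p)$, with constant Jacobian of modulus 1, in which $M$ has the equation $z=\theta(w,\bar z,\bar w)$, where
$$\theta(w,\tau,\chi)=\tau+2i\,w\cdot\chi+(\text{weight}\ge3),\qquad\theta(w,0,0)=\theta(0,0,\chi)=0.\tag{2.3}$$
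Indeed, take affine coordinates centered at $p$ with $T_pM=\{\operatorname{Im}z=0\}$. The Segre variety $\{\rho(Z,0)=0\}$ is a graph $z=s(w)$. Replacing $z$ by $z-s(w)$ gives the first vanishing condition, and reality of $\rho$ gives the second. Then normalize the Levi form by a linear map and the Jacobian by a dilation. Locally, $\phi_p$ and $\theta$ can be chosen continuous in $p$.

Convergence of hypersurfaces (2.3) means convergence of the functions $\theta$. Dilations preserve the form (2.3), and $\delta_t^{-1}\phi_p^{-1}(M)\to\mathbb H$ as $t\to0$, locally uniformly in $p$.

Put $\zeta=(\tau,\chi)$. The equations $z=\theta(w,\zeta)$ and $\tau=\bar\theta(\chi,Z)$ both define the complexification of the hypersurface. Let $F=(g,f)$ be an equivalence between hypersurfaces of the form (2.3), with $F(0)=0$ and $|h_F(0)|=1$. Then
$$\bar g(\zeta)=\bar\theta'\big(\bar f(\zeta),F(Z)\big)\qquad\text{for }\zeta=(\bar\theta(\chi,Z),\chi).\tag{2.4}$$
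Setting $Z=0$ gives $g(0,w)=0$. Comparing terms of weight 2 then gives
$$g=z+(\text{weight}\ge3),\qquad f=Uw+(\text{weight}\ge2),\qquad U\text{ unitary}.\tag{2.5}$$

**Lemma 2.1.** *Let $M_\nu$ and $M'_\nu$ be convergent sequences of hypersurfaces of the form (2.3). Let $F_\nu:M_\nu\to M_\nu'$ be equivalences of the form (2.5) whose 2-jets at $0$ are bounded. Then a subsequence of $F_\nu$ converges to an equivalence of the limit hypersurfaces.*

*Proof.* Assume that the 2-jets converge, and omit the index $\nu$. Equation (2.4) and its first derivatives in $\chi$ are $N$ equations for the unknown $F(Z)$. Their Jacobian at the origin is block triangular, with diagonal blocks $1$ and $-2i\bar U^{T}$. By the implicit function theorem,
$$F(Z)=\Phi\big(Z,\chi,j^1\bar F(\zeta)\big),\qquad\zeta=(\bar\theta(\chi,Z),\chi).\tag{2.6}$$
Here $j^1$ denotes the value and the first derivatives, and the maps $\Phi=\Phi_\nu$ converge near $(0,0,\lim j^1\bar F_\nu(0))$.

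First take $\chi=0$. Then $\zeta=O(z)$ by (2.3). Replacing $\bar F$ by its second Taylor polynomial changes the right side of (2.6) by $O(z^2)$ and makes it a convergent sequence. Hence the germs $j^1F(0,w)$ converge.

Next take $Z=(\theta(w,0,\chi),w)$, so that $\zeta=(0,\chi)$. By (2.6) and the previous step, the germs $F(\theta(w,0,\chi),w)$ converge. By (2.3),
$$\theta(w,0,\chi)=w\cdot\eta,\qquad\eta=\int_0^1\theta_w(tw,0,\chi)\,dt=2i\chi+O(|w|^2+|\chi|^2).$$
So we can use $(w,\eta)$ as coordinates in place of $(w,\chi)$. Thus the germs $F(w\cdot\eta,w)$ converge, and they are bounded by some $C$ on a fixed polydisc of radius $\epsilon$.

The coefficient of $z^mw^\alpha$ in $F$ is the coefficient of $\eta_1^mw_1^mw^\alpha$ in $F(w\cdot\eta,w)$. By the Cauchy estimates it is at most $C\epsilon^{-2m-|\alpha|}$. Hence the $F_\nu$ are holomorphic and uniformly bounded on a fixed polydisc, and Montel's theorem applies. The limit satisfies (2.4) and (2.5). ∎

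By the identity theorem, the extended maps $F_\nu$ are still equivalences on a fixed neighborhood of $0$.

For an equivalence $F:M\to M'$ at $p$, we define, in the standard coordinates of $\mathbb C^N$,
$$\lambda(F)=|h_F(p)|^{1/(N+1)},\qquad\kappa(F)=|d\log h_F(p)|^{1/2},$$
$$r(F)=\frac1{\max(1,\lambda(F),\kappa(F))},\qquad r'(F)=\lambda(F)\,r(F).$$
Both $r$ and $r'$ lie in $(0,1]$. They serve as the scales of $F$ in the source and in the target. Put
$$\psi=\phi_p\circ\delta_r,\qquad\psi'=\phi'_{F(p)}\circ\delta_{r'},\qquad\tilde F=\psi'^{-1}\circ F\circ\psi.$$
Then $h_{\tilde F}=\mathrm{const}\cdot h_F\circ\psi$ and $|h_{\tilde F}(0)|=1$, so $\tilde F$ has the form (2.5). With $(\hat z,\hat w)=\phi_p^{-1}$, the chain rule gives
$$r^2\,d\log h_F=(\partial_z\log h_{\tilde F})\,d\hat z+r\,(\partial_w\log h_{\tilde F})\cdot d\hat w\tag{2.7}$$
at corresponding points. This identity holds for any choice of the two scales.

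**Lemma 2.2.** *Let $F_\nu:M\to M'$ be equivalences at points $p_\nu\to p\in M$, such that $F_\nu(p_\nu)$ converges in $M'$. Then a subsequence of $\tilde F_\nu$ converges to an equivalence. In particular, unless $r(F_\nu)\to0$, infinitely many $F_\nu$ extend as equivalences to one neighborhood of $p$.*

*Proof.* Assume that $r_\nu=r(F_\nu)$ and $r'_\nu=r'(F_\nu)$ converge. Then the rescaled hypersurfaces converge. Each limit is $\mathbb H$ if the corresponding scale tends to $0$, and otherwise is a biholomorphic copy of a piece of $M$ or $M'$. By Lemma 2.1, it suffices to bound the 2-jets of $\tilde F_\nu$.

For a map $G$ of the form (2.5), let $e(G)$ be the largest modulus of a Taylor coefficient of degree $\le2$ of $G-(z,Uw)$. Passing to $\delta_t^{-1}G\delta_t$ multiplies each of these coefficients by a positive power of $t$.

Suppose that $e(\tilde F_\nu)\to\infty$ along a subsequence. Then there are $t_\nu\to0$ with $e(\delta_{t_\nu}^{-1}\tilde F_\nu\delta_{t_\nu})=1$. By Lemma 2.1, a subsequence of these maps converges to a map $T$ of the form (2.1) with $e(T)=1$.

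Since $r_\nu\kappa(F_\nu)\le1$, formula (2.7) shows that $\partial_z\log h_{\tilde F_\nu}(0)$ is bounded. Hence
$$\partial_z\log h_T(0)=\lim t_\nu^2\,\partial_z\log h_{\tilde F_\nu}(0)=0.$$
So $\beta=0$ and $e(T)=0$, a contradiction. ∎

The next two proofs begin in the same way. If an equivalence fails to continue along a path $\gamma$, we may assume that it continues along $\gamma|_{[0,1)}$ but not to $p=\gamma(1)$. We denote by $E_\nu$ the continued germs at $o_\nu=\gamma(1-1/\nu)$. No infinite set of the $E_\nu$ extends along one neighborhood of $p$ in $M$.

**Proposition 2.3.** *Suppose that $M'$ is compact and that there is no equivalence $\mathbb H\to M'$. Then every equivalence $M\to M'$ continues along any path in $M$.*

*Proof.* Otherwise $r(E_\nu)\to0$, by Lemma 2.2 and the compactness of $M'$. Let $\Sigma_\nu$ be the set of all equivalences $F:M\to M'$, at points $x\in M$, such that
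$$|x-o_\nu|+\sqrt{r(F)}\le\sqrt{r(E_\nu)}.$$
This set contains $E_\nu$. Since $r'\le1$, we can choose $F_\nu\in\Sigma_\nu$, at a point $p_\nu$, with
$$r'(F_\nu)\ge(1-1/\nu)\sup_{\Sigma_\nu}r'.\tag{2.8}$$
Then $p_\nu\to p$ and $r_\nu=r(F_\nu)\to0$. Passing to a subsequence, we have $\tilde F_\nu\to T$ by Lemma 2.2.

The source of $T$ is $\mathbb H$, so by hypothesis its target cannot be a copy of a piece of $M'$. Hence $r'(F_\nu)=r_\nu\lambda(F_\nu)\to0$, and $T$ has the form (2.1). By the definition of $r$, it follows that $r_\nu\kappa(F_\nu)=1$ for large $\nu$. Then (2.7) and (2.2) give $\beta\ne0$.

Choose $q\in\mathbb H$ near $0$ with $|\sigma(q)|=s^2$, $0<s<1$, and points $q_\nu\in\psi_\nu^{-1}(M)$ tending to $q$. Let $G_\nu$ be the germ of the extended map $F_\nu$ at $\psi_\nu(q_\nu)$. By (2.2) and (2.7),
$$\frac{\lambda(G_\nu)}{\lambda(F_\nu)}\to\frac1{s^2},\qquad\frac{\kappa(G_\nu)}{\kappa(F_\nu)}\to\frac1s.$$
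Therefore
$$\frac{r(G_\nu)}{r(F_\nu)}\to s<1,\qquad\frac{r'(G_\nu)}{r'(F_\nu)}\to\frac1s>1.$$
The base point has moved by $O(r_\nu)$, while $\sqrt r$ has decreased by about $(1-\sqrt s)\sqrt{r_\nu}$. So $G_\nu\in\Sigma_\nu$ for large $\nu$. This contradicts (2.8). ∎

**Proposition 2.4.** *Every equivalence from $M$ to the unit sphere $S$ continues along any path in $M$.*

*Proof.* Suppose not. Consider the projective maps $A$ that take $S$ onto the projective closure of $\mathbb H$ and take $E_\nu(o_\nu)$ to $0$. Let $\Sigma_\nu$ be the set of germs $F=A\circ E_\nu$ with $\lambda(F)=1$. It is nonempty, by the Cayley transform and a dilation. Choose $F_\nu\in\Sigma_\nu$ with $r_\nu=r(F_\nu)>\frac12\sup_{\Sigma_\nu}r$.

Each $A^{-1}$ is biholomorphic near $\mathbb H$, so an extension of $F_\nu$ gives one of $E_\nu$. Lemma 2.2, with target $\mathbb H$ and $\phi'_0=\mathrm{id}$, therefore shows that $r_\nu\to0$. It also shows that a subsequence of $\tilde F_\nu=\delta_{r_\nu}^{-1}F_\nu\psi_\nu$ converges to a map $T$ of the form (2.1). Put
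$$G_\nu=\delta_{r_\nu}T^{-1}\delta_{r_\nu}^{-1}F_\nu\in\Sigma_\nu.$$
Then $\delta_{r_\nu}^{-1}G_\nu\psi_\nu\to\mathrm{id}$, so $r_\nu\kappa(G_\nu)\to0$ by (2.7). Since $\lambda(G_\nu)=1$, we get $r(G_\nu)/r_\nu\to\infty$. This contradicts the choice of $F_\nu$. ∎

**Corollary 2.5.** *If $M'$ is compact and strictly convex, then every equivalence $M\to M'$ continues along any path in $M$.*

*Proof.* By Proposition 2.3 we may assume that there is an equivalence $M'\to S$ at some point. Since $M'$ is simply connected, Proposition 2.4 and the monodromy theorem extend it to a map $M'\to S$ that is an equivalence at every point. This map is a covering because $M'$ is compact, and so it is bijective because $S$ is simply connected. We may therefore replace $M'$ by $S$ and apply Proposition 2.4. ∎

## 3. The main result

**Theorem 3.1.** *Let $M$ be a real analytic strictly pseudoconvex generic manifold. Let $M'=M'_1\times\dots\times M'_k$, where each $M'_j\subset\mathbb C^{N_j}$, $N_j\ge2$, is a compact real analytic strictly convex hypersurface. Let $F$ be a biholomorphic map taking an open subset of $M$ onto an open subset of $M'$, and let $\gamma$ be a path in $M$ starting in that subset.*

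*Then $F$ continues along $\gamma$ as a locally biholomorphic map if and only if the Levi form of $M$ is generating at every point of $\gamma$. In particular, if the Levi form of $M$ is generating everywhere, then $F$ continues along every such path.*

*Remark.* Convexity was used only to know that each factor is strictly pseudoconvex and simply connected. The same proof allows each $M'_j$ to be any compact connected real analytic strictly pseudoconvex hypersurface that is either simply connected or nowhere locally equivalent to the sphere.

*Proof.* The condition is necessary, because the continued germs are equivalences and the Levi form of $M'$ is generating.

For sufficiency we continue one factor at a time. Suppose that $F$ continues along $\gamma|_{[0,t)}$. Then $p=\gamma(t)$ is a limit of product points. By Proposition 1.1, $M=M_1\times\dots\times M_k$ in suitable coordinates on a neighborhood $V$ of $p$.

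Take $t_0<t$ with $\gamma([t_0,t])\subset V$. By the same proposition, the continued germ at $\gamma(t_0)$ is $(F_1(Z_1),\dots,F_k(Z_k))$ after reordering the factors, where each $F_j:M_j\to M_j'$ is an equivalence. By Corollary 2.5, each $F_j$ continues along the projection of $\gamma|_{[t_0,t]}$ to $M_j$. Hence $F$ continues to $\gamma(t)$.

The set of parameters up to which $F$ continues is thus both open and closed, so $F$ continues along all of $\gamma$. ∎
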